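\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{notation}[para]{Notation}
\newtheorem{definitionremark}[para]{Definition and Remark}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{introhomology}{Theorem \ref{homology}}
\newtheorem*{introrank}{Theorem \ref{rank}}
\numberwithin{equation}{para}

\renewcommand\epsilon{\varepsilon}
\newcommand\HH{\mathbf{H}}
\newcommand\FF{\mathbf{F}}
\newcommand\isomplus{\operatorname{Isom}_+}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A short proof of a bound for the ratio of homology rank to hyperbolic volume}
\author{Claude}
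\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\dim H_1(M;\FF_p)<59\cdot\vol(M)$ for every finite-volume orientable hyperbolic $3$-manifold $M$ and every prime $p$. This contains the theorems of Guzman and Shalen, which have coefficients near $158$ and restrictions on the surfaces in $M$. Their Voronoi complexes, genericity arguments and application of the Four Color Theorem are replaced by the choice of a shortest graph. We also give a brief elementary proof of the $\log(2k-1)$ Theorem, on which the earlier bounds depend.
\end{abstract}

\maketitle

\section{Introduction}

The volume of a finite-volume orientable hyperbolic $3$-manifold $M$ controls its homology: by the Margulis Lemma, an inequality
\begin{equation}\label{linear}
\dim H_1(M;\FF_p)\le\lambda\cdot\vol(M)
\end{equation}
holds with $\lambda$ independent of $M$ and of the prime $p$. Agol, Leininger and Margalit \cite[Proposition 2.2]{alm} obtained $\lambda=334.08$, and Guzman and Shalen \cite{ratioI} lowered this to $168.602$.

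The main theorem of their sequel, \cite[Theorem 7.8]{ratioII}, gives strict inequality in (\ref{linear}) with $\lambda=157.763$. It applies when $M$ is closed and $\pi_1(M)$ contains no closed orientable surface group of genus $2$, $3$ or $4$; for $p=2$ it is enough to exclude embedded incompressible surfaces of these genera. A companion result, \cite[Theorem 7.9]{ratioII}, allows cusps, excludes surface groups of genus $2$ through $8$, and has $\lambda=158.12$. Both are contained in the following statement.

\begin{introhomology}
For every finite-volume orientable hyperbolic $3$-manifold $M$ and every prime $p$,
$$\dim H_1(M;\FF_p)<59\cdot\vol(M).$$
\end{introhomology}

As in the papers just cited, the bound on homology comes from a bound on the rank (the least number of generators) of the fundamental group. Call a group \emph{$k$-semifree} if any $k$ of its elements generate a free product of free abelian groups.

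\begin{introrank}
If a finite-volume orientable hyperbolic $3$-manifold $M$ has $2$-semifree fundamental group, then
$$\rank\pi_1(M)<1+57\cdot\vol(M).$$
\end{introrank}

This contains the other two main results of \cite{ratioII}, Theorems 7.6 and 7.7. These have coefficients $157.497$ and $157.766$, and their hypotheses, $5$-freeness and $9$-semifreeness, each imply $2$-semifreeness.

Our starting point is that of \cite{alm}. Write $M=\HH^3/\Gamma$ with $\Gamma$ $2$-semifree, so that $\epsilon=\log3$ is a Margulis number. Take a maximal $\Gamma$-invariant set $S\subset\HH^3$ whose points are at least $\epsilon$ apart. Any connected $\Gamma$-invariant graph on $S$ gives a bound for $\rank\Gamma$, and the problem is to find such a graph with few orbits of edges. In \cite{alm} and \cite{ratioI} the edges are dual to faces of Voronoi regions, and are counted by volume estimates. In \cite{ratioII} the Voronoi complex is made generic and its faces are four-colored, so that about one edge in sixteen can be discarded.

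Here we simply take a shortest graph. Two inequivalent edges at a vertex cannot then make a small angle, since the longer one could be exchanged for the third side of the triangle they span. Packing caps on a sphere shows that at most $43$ orbits of edges meet any vertex. This is an equivariant form of Gromov's short basis argument \cite{gromov}, and of the classical valence bound for Euclidean minimal spanning trees. Shortest graphs carrying the fundamental group of a hyperbolic $3$-manifold were used for another purpose by White \cite{white}.

That $\log3$ is a Margulis number follows from the $\log(2k-1)$ Theorem. This is due to Culler and Shalen \cite{cs} and Anderson, Canary, Culler and Shalen \cite{accs}, and in its final form to Agol, Culler and Shalen \cite[Theorem 4.1]{acs}. Their proof uses Patterson--Sullivan measures, the tameness theorem, and approximation by geometrically finite groups. We shall deduce it instead from the fact that a finite forest has no more edges than vertices, by averaging over a fundamental domain. Such averaging is familiar from the mass transport method on trees; see for example \cite{haggstrom}. The closest elementary argument known to us is the orbit-counting argument of Balacheff and Merlin \cite{bm}, which for a general free Kleinian group loses a factor of $2$ in the displacements; compare also \cite{sw}.

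Section \ref{free section} contains the proof of the $\log(2k-1)$ Theorem. The set $S$ is constructed in Section \ref{thick section}, the shortest graph is studied in Section \ref{graph section}, and the two theorems are proved in Section \ref{main section}. The proof of Theorem \ref{rank} uses only textbook facts. To pass to Theorem \ref{homology} we quote two published results, stated in \ref{quoted}, which are also used at the corresponding step of \cite{ratioII}. No result of \cite{alm}, \cite{ratioI} or \cite{ratioII} is used.

The following conventions apply throughout. Hyperbolic manifolds are complete and connected. We write $N_r(P)$ for the open ball of radius $r$ about $P\in\HH^3$, and $B(r)=\pi(\sinh2r-2r)$ for its volume. We shall twice use the fact that a cap of angular radius $\theta$ occupies the fraction $(1-\cos\theta)/2$ of the area of a round $2$-sphere.

\section{Displacements in free groups}\label{free section}

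All the trigonometry that we need is in the first lemma.

\begin{lemma}\label{triangle}
Let $P,Q,Z\in\HH^3$, with $\dist(P,Q)=d>0$ and $\dist(P,Z)=r>0$, and let $\theta$ be the angle at $P$ between the segments $PQ$ and $PZ$. Then
$$\dist(Q,Z)<r\quad\text{if and only if}\quad\cos\theta>\tanh(d/2)\coth r.$$
\end{lemma}

\begin{proof}
The law of cosines gives $\cosh\dist(Q,Z)=\cosh d\cosh r-\sinh d\sinh r\cos\theta$. This is less than $\cosh r$ exactly when $\cos\theta>\frac{\cosh d-1}{\sinh d}\coth r$, and $\frac{\cosh d-1}{\sinh d}=\tanh(d/2)$.
\end{proof}

\begin{lemma}\label{overlap}
If $P,Q\in\HH^3$ and $\dist(P,Q)=d>0$, then
$$\lim_{R\to\infty}\frac{\vol(N_R(P)\cap N_R(Q))}{B(R)}=\frac2{1+e^d}.$$
\end{lemma}

\begin{proof}
Let $H$ be the open half-space of points nearer to $Q$ than to $P$. The part of $N_R(P)\cap N_R(Q)$ lying in $H$ is $N_R(P)\cap H$. By symmetry in the plane $\partial H$, we get
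$$\vol(N_R(P)\cap N_R(Q))=2\vol(N_R(P)\cap H).$$
Let $f(r)$ be the fraction of the sphere of radius $r$ about $P$ that lies in $H$. For large $r$, Lemma \ref{triangle} gives $f(r)=(1-\tanh(d/2)\coth r)/2$, which tends to $(1-\tanh(d/2))/2=1/(1+e^d)$. Hence the weighted average
$$\frac{\vol(N_R(P)\cap H)}{B(R)}=\frac{\int_0^Rf(r)\sinh^2r\,dr}{\int_0^R\sinh^2r\,dr}$$
also tends to $1/(1+e^d)$.
\end{proof}

\begin{theorem}[The $\log(2k-1)$ Theorem]\label{log}
Suppose that $\xi_1,\ldots,\xi_k$ freely generate a discrete subgroup $F$ of $\isomplus(\HH^3)$. Let $P\in\HH^3$, and set $d_i=\dist(P,\xi_iP)$. Then
$$\sum_{i=1}^k\frac1{1+e^{d_i}}\le\frac12.$$
\end{theorem}

\begin{proof}
Since $F$ is discrete and torsion-free, it acts freely and properly discontinuously. Thus each $d_i$ is positive, and there is a Borel set $D\subset\HH^3$ meeting each orbit exactly once. Since the $\xi_i$ are a basis, the graph with vertex set $F$ that has one edge from $g$ to $\xi_ig$ for each pair $(g,i)$ is a tree.

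Let $\chi$ be the characteristic function of $N=N_R(P)$. For any $Z\in\HH^3$, the finite set $\{g\in F:gZ\in N\}$ spans a forest in this tree. The forest has no more edges than vertices; that is,
$$\sum_{i=1}^k\sum_{g\in F}\chi(gZ)\,\chi(\xi_igZ)\le\sum_{g\in F}\chi(gZ).$$
Integrate over $Z\in D$. As the sets $gD$ partition $\HH^3$, the result is
$$\sum_{i=1}^k\vol(N\cap\xi_i^{-1}N)\le B(R).$$
The centers of the balls $N$ and $\xi_i^{-1}N$ are at distance $d_i$. Dividing by $B(R)$ and letting $R\to\infty$, we obtain $\sum_i2/(1+e^{d_i})\le1$ from Lemma \ref{overlap}.
\end{proof}

\begin{corollary}\label{margulis}
Let $\Gamma$ be a discrete $2$-semifree subgroup of $\isomplus(\HH^3)$. If $\gamma,\delta\in\Gamma$ both move a point $P$ a distance less than $\log3$, then they commute.
\end{corollary}

\begin{proof}
The group $\langle\gamma,\delta\rangle$ is a free product of free abelian groups, and abelianizing shows that the ranks of the factors sum to at most $2$. If it is non-abelian, it is therefore free of rank $2$, and its generating pair $\gamma,\delta$ is a basis. Both terms of the sum in Theorem \ref{log} then exceed $1/4$, which is impossible.
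\end{proof}

\section{Discrete sets in the thick part}\label{thick section}

The material in this section is standard; proofs are included for completeness.

\begin{notation}\label{setting}
In this section and the next, $M=\HH^3/\Gamma$ has finite volume, and the subgroup $\Gamma$ of $\isomplus(\HH^3)$ is discrete, torsion-free and $2$-semifree. We put $\epsilon=\log3$ and
$$\Theta=\{P\in\HH^3:\dist(P,\gamma P)\ge\epsilon\text{ for all }\gamma\in\Gamma-\{1\}\}.$$
This closed set is the preimage of the $\epsilon$-thick part of $M$. A subset of $\HH^3$ is \emph{$\epsilon$-discrete} if its distinct points are at distance at least $\epsilon$.
\end{notation}

\begin{lemma}\label{thick}
The set $\Theta$ is non-empty and connected.
\end{lemma}

\begin{proof}
A non-trivial element of $\Gamma$ is parabolic or loxodromic, and two such elements that commute have the same fixed set on the sphere at infinity. For each one- or two-point subset $A$ of that sphere, let $U_A$ be the set of points moved less than $\epsilon$ by some element of $\Gamma$ whose fixed set is $A$. The sets $U_A$ are open, their union is $\HH^3-\Theta$, and they are pairwise disjoint by Corollary \ref{margulis}. Hence $\partial U_A\subset\Theta$. No $U_A$ is all of $\HH^3$: otherwise the equation $\gamma U_A=U_{\gamma A}$ would force $\Gamma$ to preserve $A$, whereas a group of finite covolume is non-elementary.

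The displacement of a loxodromic element is an increasing function of the distance from its axis. That of a parabolic element fixing $\infty$ in the upper half-space model is a decreasing function of height. So a non-empty $U_A$ is a round cylinder about a geodesic or a horoball, and $\partial U_A$ is non-empty and connected. In particular $\Theta\ne\emptyset$, since either $\Theta=\HH^3$ or some $U_A$ is non-empty.

Suppose that $\Theta$ is the disjoint union of non-empty closed sets $\Theta_0$ and $\Theta_1$. On a compact segment meeting both, choose $P_0\in\Theta_0$ and $P_1\in\Theta_1$ as close together as possible. The open segment between them misses $\Theta$, and so lies in a single $U_A$. Then the connected set $\partial U_A\subset\Theta$ contains both $P_0$ and $P_1$, a contradiction.
\end{proof}

\begin{lemma}\label{net}
There is a non-empty, $\Gamma$-invariant, $\epsilon$-discrete set $S\subset\HH^3$ such that
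\begin{enumerate}
\item $S$ consists of at most $\vol(M)/B(\epsilon/2)$ orbits, and
\item joining all pairs of distinct points of $S$ at distance less than $2\epsilon$ gives a connected graph.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ acts freely, every $\Gamma$-invariant $\epsilon$-discrete set lies in $\Theta$, and the open balls of radius $\epsilon/2$ about representatives of its orbits embed disjointly in $M$. Thus every such set satisfies (1). Choose one, $S$, with as many orbits as possible.

If some $P\in\Theta$ were at distance at least $\epsilon$ from every point of $S$, we could add the orbit of $P$ to $S$. Hence the balls $N_\epsilon(Q)$, for $Q\in S$, cover $\Theta$; in particular $S\ne\emptyset$. If (2) failed, $S$ would be the union of two non-empty sets at distance at least $2\epsilon$ from each other. Their open $\epsilon$-neighborhoods would be disjoint, would cover $\Theta$, and would each meet $\Theta$. This contradicts Lemma \ref{thick}.
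\end{proof}

\section{Shortest graphs}\label{graph section}

\begin{definitionremark}\label{shortest}
Fix $S$ as in Lemma \ref{net}, and let $n$ be its number of orbits. We consider abstract graphs with vertex set $S$. An edge is an unordered pair $PQ$ of distinct points of $S$, and its \emph{length} is $\dist(P,Q)$. Such a graph is \emph{admissible} if it is connected and $\Gamma$-invariant, and all its edges have length less than $2\epsilon$. Its \emph{weight} is the sum of the lengths of its edges, taking one edge from each $\Gamma$-orbit.

Since $S$ is $\epsilon$-discrete and has finitely many orbits, there are only finitely many orbits of pairs of length less than $2\epsilon$. So there are only finitely many admissible graphs, each of finite weight, and by Lemma \ref{net} there is at least one. We fix an admissible graph $G$ of least weight.
\end{definitionremark}

\begin{lemma}\label{angle}
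If $PQ$ and $PZ$ are edges of $G$ in different $\Gamma$-orbits, then the angle $\theta$ at $P$ between the corresponding segments satisfies $\cos\theta<41/50$.
\end{lemma}

\begin{proof}
Set $d=\dist(P,Q)$ and $r=\dist(P,Z)$. We may assume that $d\le r$.

Suppose that $\dist(Q,Z)<r$. Remove the orbit of $PZ$ from $G$, and add the orbit of $QZ$ if it is not already present. The orbit of $PQ$ remains, so the ends of each removed edge are still joined, by a path $\gamma P,\gamma Q,\gamma Z$. The new graph is therefore admissible, and it has smaller weight than $G$, a contradiction.

Hence $\dist(Q,Z)\ge r$, and Lemma \ref{triangle} gives
$$\cos\theta\le\tanh(d/2)\coth r\le\tanh(r/2)\coth r=\frac{\cosh r}{1+\cosh r}.$$
Since $r<2\epsilon=\log9$, we have $\cosh r<41/9$, and the conclusion follows.
\end{proof}

\begin{proposition}\label{count}
We have $\rank\Gamma\le1+42n$.
\end{proposition}

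\begin{proof}
Let $P\in S$, and suppose that $m$ orbits of edges of $G$ contain an edge at $P$. Choose one edge at $P$ from each of these orbits. Set $\theta_0=\arccos(41/50)$. By Lemma \ref{angle}, the caps of radius $\theta_0/2$ about the directions of the chosen edges are disjoint in the unit tangent sphere at $P$. Since $\cos(\theta_0/2)=\sqrt{0.91}<0.954$, each cap occupies a fraction of the sphere greater than $0.023>1/44$. Thus $m\le43$. Letting $P$ run over representatives of the $n$ orbits of vertices, we see that $G$ has at most $43n$ orbits of edges.

The group $\Gamma$ acts freely on $S$. No element interchanges the ends of an edge, since its square would fix a point and it would have order $2$. Hence $G\to G/\Gamma$ is a regular covering of connected graphs with deck group $\Gamma$, and $\Gamma$ is a quotient of $\pi_1(G/\Gamma)$. The graph $G/\Gamma$, which may have loops and multiple edges, has $n$ vertices and at most $43n$ edges. Its fundamental group therefore has rank at most $43n-n+1$.
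\end{proof}

\section{Proofs of the main results}\label{main section}

\begin{theorem}\label{rank}
If a finite-volume orientable hyperbolic $3$-manifold $M$ has $2$-semifree fundamental group, then
$$\rank\pi_1(M)<1+57\cdot\vol(M).$$
\end{theorem}

\begin{proof}
We are in the setting of \ref{setting}, and $B(\epsilon/2)=\pi(4/3-\log3)>0.737$. By Proposition \ref{count} and Lemma \ref{net},
$$\rank\pi_1(M)\le1+42n<1+\frac{42}{0.737}\cdot\vol(M)<1+57\cdot\vol(M).$$
\end{proof}

\begin{para}\label{quoted}
We now quote two facts about an arbitrary finite-volume orientable hyperbolic $3$-manifold $M$.
\begin{enumerate}
\item If $\dim H_1(M;\FF_p)\ge4$ for some prime $p$, then $\pi_1(M)$ is $2$-semifree.
\item We have $\vol(M)>0.94$.
\end{enumerate}
The first is the case $k=2$ of \cite[Corollary 7.4]{accs}, whose restriction on surface subgroups of genus $g$ with $1<g<k$ is then vacuous. It goes back to Jaco and Shalen \cite[Theorem VI.4.1]{js} and Shalen and Wagreich \cite[Proposition 1.1]{sw}. The second follows from \cite[Theorem 1.3]{milley}, which builds on \cite{gmm}.
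\end{para}

\begin{theorem}\label{homology}
For every finite-volume orientable hyperbolic $3$-manifold $M$ and every prime $p$,
$$\dim H_1(M;\FF_p)<59\cdot\vol(M).$$
\end{theorem}

\begin{proof}
If $\dim H_1(M;\FF_p)\le3$, the inequality follows from \ref{quoted}(2). Otherwise $\pi_1(M)$ is $2$-semifree by \ref{quoted}(1), and Theorem \ref{rank} and \ref{quoted}(2) give
$$\dim H_1(M;\FF_p)\le\rank\pi_1(M)<1+57\cdot\vol(M)<59\cdot\vol(M).$$
\end{proof}

\end{document}
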